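\documentclass[12pt]{amsart}

\usepackage{amsfonts, amssymb}

\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\TT{{\mathcal T}}
\def\OO{{\mathcal O}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Res}{Res}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Integration by parts and Toric Residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borisov's theorem on the Laurent expansions of toric residues, which settles
the conjecture of Batyrev and Materov for hypersurfaces, is given a short
elementary proof. Its main step, the evaluation of the Hessian, is reduced
to one integration by parts.
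\end{abstract}

\maketitle

\section{Introduction}
Toric Residue Mirror Conjecture (TRMC) of Batyrev and Materov \cite{BM} grew
out of the instanton sums of Morrison and Plesser \cite{MP}. It compares two
objects attached to a triangulated reflexive polytope $\Delta$. One is a
generating series of toric intersection numbers. The other is the \emph{toric
residue}, a rational function of the coefficients of a Laurent polynomial $f$
with Newton polytope $\Delta$. The assertion is that the former is an expansion
of the latter.

The conjecture was proved independently by Szenes and Vergne \cite{SV} and by
Borisov \cite{Bo}. Szenes and Vergne write both sides as integrals and compare
the cycles of integration by a tropical degeneration. Borisov checks that the
series has the two properties which define the residue: it vanishes on the
Jacobian ideal of $f$, and it sends the Hessian of $f$ to the volume of
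$\Delta$. The second property is the hard one. Its proof in \cite{Bo} separates
three cases, and the main case is split further over the facets of $\Delta$ and
settled by a study of the minors of a modified matrix. Karu \cite{Ka} recast
this proof in terms of Jeffrey-Kirwan residues and extended it to complete
intersections, keeping the analysis of facets and minors. Complete
intersections are also treated in \cite{SV2}, and a slightly weaker form of
TRMC is deduced from Givental's mirror theorem in \cite{KOUY}.

We prove Borisov's main result \cite[Theorem 5.2]{Bo} by checking the same two
properties. The new point is the treatment of the Hessian. The coefficient to
be computed is indexed by a linear relation $m\neq 0$ among the generators of
the fan, and it is the image of an exterior form $\omega$ under a map that
kills $m$. Integration by parts says that $m\wedge\omega=0$. So $\omega$ is
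divisible by $m$, and the coefficient vanishes. The faces of $\Delta$ play no
role. In addition, an explicit formula for the intersection numbers takes the
place of both the auxiliary fans of \cite{Bo} and the theory of Jeffrey-Kirwan
residues. The only results quoted are those needed to define the toric residue
and its expansion.

Here is the plan of the paper. Section \ref{sec.int} defines the intersection
numbers and derives the integration by parts formula. Section \ref{sec.MP}
assembles them into a series and shows that it vanishes on the Jacobian ideal.
The Hessian is evaluated in Section \ref{sec.hess}, and the main theorem is
stated and proved in Section \ref{sec.TRMC}. Section \ref{sec.comp} confirms
that our series is the one defined in \cite{Bo}.

Several ingredients are borrowed. Besides the overall strategy, we take from
\cite{Bo} the convexity estimate of Lemma \ref{convex} and the final step of
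cancelling a polynomial factor. The sum over maximal cones in Definition
\ref{R} is Brion's localization formula \cite{Br}. Integration by parts is a
form of the fact that Jeffrey-Kirwan residues vanish on derivatives, see Brion
and Vergne \cite{BV}. The idea of applying it to the Hessian was suggested by a
Jacobian formula of Szenes and Vergne, see Remark \ref{JK}.

\section{Integrals of Laurent monomials}\label{sec.int}
In this section we extend the intersection numbers of toric divisors
$D_1,\ldots,D_n$ to monomials in which negative exponents are allowed.

Let $\Sigma$ be a complete simplicial fan in the lattice $M=\ZZ^d$, with
primitive ray generators $v_1,\ldots,v_n$. We identify a cone with the set of
indices of its generators, and $\sigma$ always stands for a maximal cone. Let
$e_1,\ldots,e_n$ be the standard basis of $\ZZ^n$ and put
$e_J=\sum_{i\in J}e_i$. For $m\in\ZZ^n$ we write $m_i^\pm=\max(\pm m_i,0)$ and
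$$
|m|=\sum_i m_i,\qquad \pi(m)=\sum_i m_iv_i,\qquad S(m)=\{i: m_i>0\}.
$$
If $J$ has $d$ elements, then $\det(J)$ is the determinant of the vectors
$v_i$, $i\in J$, taken in increasing order of $i$, and $V(J)$ is its absolute
value.

\begin{definition}\label{R}
Let $(y_{\sigma,i})_{i\in\sigma}$ be the coordinates on $M_\RR$ with respect to
the basis $(v_i)_{i\in\sigma}$, and let $\partial_i$ be the derivative along
$v_i$. For $m\in\ZZ^n$ define a rational function on $M_\RR$ by
$$
R_m=\Big(\prod_{i=1}^n\frac{(-\partial_i)^{m_i^-}}{m_i^-!}\Big)
\sum_{\sigma\supseteq S(m)}\frac1{V(\sigma)}
\prod_{i\in\sigma}y_{\sigma,i}^{\,m_i^+-1}.
$$
\end{definition}

\begin{lemma}\label{poly}
The function $R_m$ is a homogeneous polynomial of degree $|m|-d$, possibly
zero. For every index $j$ and every linear function $\lambda$ on $M_\RR$,
\begin{gather}
\partial_jR_m=(m_j-1)R_{m-e_j},\label{der}\\
\sum_i\lambda(v_i)R_{m+e_i}=\lambda R_m.\label{lin}
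\end{gather}
\end{lemma}

\begin{proof}
Homogeneity is clear, and it suffices to prove polynomiality for $m\geq0$. The
term of $\sigma$ then has a simple pole along the span of each facet
$\tau=\sigma\setminus\{i\}$ that contains $S(m)$, and no other poles. The
adjacent cone $\sigma'=\tau\cup\{i'\}$ also occurs in the sum. The functions
$V(\sigma)y_{\sigma,i}$ and $V(\sigma')y_{\sigma',i'}$ are opposite: up to
sign, each is the determinant of the argument and the generators of $\tau$, and
they are positive on opposite sides of $\tau$. For $j\in\tau$ the coordinates
$y_{\sigma,j}$ and $y_{\sigma',j}$ agree on the span of $\tau$. Thus the poles
along any hyperplane cancel in pairs.

For $m_j\leq0$, equation \eqref{der} is built into the definition. For $m_j>0$,
every $\sigma$ in the sum contains $j$, and \eqref{der} follows from
$\partial_jy_{\sigma,i}=\delta_{ij}$.

For $m\geq0$, equation \eqref{lin} follows from
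$\lambda=\sum_{i\in\sigma}\lambda(v_i)y_{\sigma,i}$. In general, let $\rho_m$
be the difference of its two sides. The Leibniz rule and \eqref{der} give
$\partial_j\rho_m=(m_j-1)\rho_{m-e_j}$. Hence $\rho_m$ is a multiple of an
iterated derivative of $\rho_{m^+}=0$.
\end{proof}

\begin{definition}
The linear functional $\int$ on $\CC[D_1^{\pm1},\ldots,D_n^{\pm1}]$ is given on
monomials $D^m=\prod_iD_i^{m_i}$ by $\int D^m=R_m(0)$.
\end{definition}

\begin{proposition}\label{props}
This functional has the following properties.
\begin{itemize}
\item[(a)] $\int D^m=0$ unless $|m|=d$ and $S(m)$ is a cone of $\Sigma$.
\item[(b)] $\int D^{e_\sigma}=1/V(\sigma)$ for every maximal cone $\sigma$.
\item[(c)] $\int$ vanishes on all multiples of $\sum_i\lambda(v_i)D_i$, for
every linear function $\lambda$.
\item[(d)] \emph{(Integration by parts.)} If $\sum_ic_iv_i=0$, then for all
$m\in\ZZ^n$
$$
\sum_ic_i(m_i-1)\int D^{m-e_i}=0.
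$$
\end{itemize}
\end{proposition}

\begin{proof}
Parts (a) and (b) follow from homogeneity and Definition \ref{R}. Part (c) is
\eqref{lin} evaluated at the origin. Part (d) follows from \eqref{der}, since
$\sum_ic_i\partial_i=0$.
\end{proof}

\section{Morrison-Plesser series}\label{sec.MP}
From now on $\Delta\subset M_\RR$ is a reflexive polytope and $\TT$ is a
lattice triangulation of $\Delta$ in which every maximal simplex has the origin
as a vertex. The other vertices of $\TT$ are
$v_1,\ldots,v_n\in\partial\Delta$, and $\Sigma$ is the fan of cones over the
simplices of $\TT$. The normalized volume of $\Delta$ is
$\Vol(\Delta)=\sum_\sigma V(\sigma)$. Let $\lambda_1,\ldots,\lambda_d$ be the
coordinates on $M$. In the ring
$\CC[a,t^{\pm1}]=\CC[a_1,\ldots,a_n,t_1^{\pm1},\ldots,t_d^{\pm1}]$ consider
$$
f=f_0=1+\sum_ia_it^{v_i},\qquad
f_j=t_j\frac{\partial f}{\partial t_j}=\sum_i\lambda_j(v_i)a_it^{v_i}
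\quad(1\leq j\leq d).
$$

Our series will be formal sums $\sum_{b\in\ZZ^n}c_ba^b$. Such sums form a
module over $\CC[a]$. If $F$ is a power series in $D_1,\ldots,D_n$, then
$\int D^mF$ means the integral of the degree $d$ component of $D^mF$. We put
$D_0=-(D_1+\cdots+D_n)$.

\begin{definition}
For $p\in M$ and a power series $F$ let
$$
\langle t^p,F\rangle=\sum_{m\in\ZZ^n,\ \pi(m)=p}a^{-m}\int D^mF.
$$
Extend this to $\langle g,F\rangle$ for all $g\in\CC[a,t^{\pm1}]$ by
$\CC[a]$-linearity. The \emph{Morrison-Plesser series} of $g$ is
$\Psi(g)=\langle g,(1-D_0)^{-1}\rangle$. Explicitly,
\begin{equation}\label{psi}
\Psi(t^p)=\sum_{\pi(m)=p,\ |m|\leq d}a^{-m}\int D_0^{\,d-|m|}D^m.
\end{equation}
\end{definition}

Shifting the summation index by $e_i$ gives
\begin{equation}\label{shift}
\langle a_it^{v_i}g,F\rangle=\langle g,D_iF\rangle.
\end{equation}

\begin{lemma}\label{convex}
Let $h$ be a convex function on $M_\RR$ which is linear on each cone of
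$\Sigma$. If $S(m)$ is a cone of $\Sigma$, then
$\sum_im_ih(v_i)\leq h(\pi(m))$.
\end{lemma}

\begin{proof}
Let $\lambda$ be the linear function that agrees with $h$ on a maximal cone
containing $S(m)$. Then $\lambda\leq h$, and $m_i\leq0$ outside of this cone.
Therefore
$\sum_im_ih(v_i)\leq\sum_im_i\lambda(v_i)=\lambda(\pi(m))\leq h(\pi(m))$.
\end{proof}

\begin{proposition}\label{ideal}
For all $g\in\CC[a,t^{\pm1}]$ we have
$$
\Psi(fg)=\langle g,1\rangle,\qquad \Psi(f_1g)=\cdots=\Psi(f_dg)=0.
$$
Moreover, $\Psi(ft^p)=0$ for every lattice point $p$ of $(d-1)\Delta$.
\end{proposition}

\begin{proof}
By \eqref{shift}, multiplying $g$ by $f$ has the same effect as multiplying $F$
by $1-D_0$. Likewise $f_j$ corresponds to $\sum_i\lambda_j(v_i)D_i$ for
$j\geq1$, and Proposition \ref{props}(c) applies. For the last claim, take the
convex function $h(x)=\min\{r\geq0:x\in r\Delta\}$. It is linear on the cones
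of $\Sigma$ and equals $1$ at each $v_i$. If $\pi(m)=p$ and $\int D^m\neq0$,
then Proposition \ref{props}(a) and Lemma \ref{convex} give $d=|m|\leq h(p)$.
So $\langle t^p,1\rangle=0$ when $h(p)\leq d-1$.
\end{proof}

\section{The Hessian}\label{sec.hess}
We now evaluate $\Psi$ on the element that normalizes the toric residue.

\begin{definition}
Put $f_{0k}=f_k$ and $f_{jk}=t_j\,\partial f_k/\partial t_j$ for
$1\leq j\leq d$ and $0\leq k\leq d$. The \emph{Hessian} of $f$ is
$H=\det(f_{jk})_{0\leq j,k\leq d}$. Up to the variable that records the degree,
this is the element $H'_f$ of \cite{BM} and \cite{Bo}.
\end{definition}

Below, $J$ runs over the $d$-element subsets of $\{1,\ldots,n\}$.

\begin{proposition}\label{key}
If $m\neq0$ and $\pi(m)=0$, then
$$
\sum_JV(J)^2\int D^{m+e_J}=0.
$$
\end{proposition}

\begin{proof}
Consider the element
$$
\omega=\sum_{J=\{j_1<\cdots<j_d\}}\det(J)\Big(\int D^{m+e_J}\Big)\,
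e_{j_1}\wedge\cdots\wedge e_{j_d}
$$
of $\bigwedge^d\CC^n$. The sum in question is the image of $\omega$ under the
map $\bigwedge^d\CC^n\to\bigwedge^d\CC^d=\CC$ induced by $\pi$.

Take a subset $I=\{i_0<\cdots<i_d\}$ and put $I_s=I\setminus\{i_s\}$. Cramer's
rule gives the relation $\sum_s(-1)^s\det(I_s)v_{i_s}=0$. Proposition
\ref{props}(d), for this relation and the exponent $m+e_I$, reads
$$
\sum_{s=0}^d(-1)^s\,m_{i_s}\det(I_s)\int D^{m+e_{I_s}}=0.
$$
The left hand side is the coefficient of $e_{i_0}\wedge\cdots\wedge e_{i_d}$ in
$m\wedge\omega$. Thus $m\wedge\omega=0$. Since $m\neq0$, it follows that
$\omega=m\wedge\eta$ for some $\eta$. Since $\pi(m)=0$, the image of $\omega$
is zero.
\end{proof}

\begin{theorem}\label{hess}
$\Psi(H)=\Vol(\Delta)$.
\end{theorem}

\begin{proof}
For $j,k\geq1$ we have
$f_{jk}=\sum_i\lambda_j(v_i)\lambda_k(v_i)a_it^{v_i}$. So, as in \cite{CDS},
the Cauchy-Binet formula gives
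$$
H^0:=\det(f_{jk})_{1\leq j,k\leq d}=\sum_JV(J)^2\prod_{i\in J}a_it^{v_i}.
$$
Expansion along the top row shows that $H-fH^0$ lies in the ideal of
$\CC[a,t^{\pm1}]$ generated by $f_1,\ldots,f_d$. By Proposition \ref{ideal} and
\eqref{shift},
$$
\Psi(H)=\langle H^0,1\rangle=\sum_{\pi(m)=0}a^{-m}\sum_JV(J)^2\int D^{m+e_J}.
$$
By Proposition \ref{key}, only $m=0$ contributes. By Proposition
\ref{props}(a,b), its contribution is $\sum_\sigma V(\sigma)=\Vol(\Delta)$.
\end{proof}

\section{Toric Residue Mirror Conjecture}\label{sec.TRMC}
We first recall the standard facts that enter the statement of the theorem.
Let $L_k$ be the span of the monomials $t^p$ with $p\in k\Delta\cap M$. For
generic $a\in\CC^n$ the Hessian is a nonzero element of $L_d$, and
\begin{equation}\label{split}
L_d=\CC H\oplus(f_0L_{d-1}+\cdots+f_dL_{d-1}),
\end{equation}
see \cite{Cox} and \cite[Section 2]{BM}. The \emph{toric residue}
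$\Res_f\colon L_d\to\CC$ is the linear map which sends $H$ to $\Vol(\Delta)$
and the second summand to zero. By \cite[Theorem 2.9]{BM},
$$
\Res_f(t^p)=Q_p/E,
$$
where $Q_p\in\CC[a]$ and $E\in\CC[a]$ is the principal determinant of $f$.

By \cite[Chapter 10, Theorem 1.4]{GKZ}, the Newton polytope of $E$ is the
convex hull of the vectors $\chi_{\TT'}\in\ZZ^n$. Here $\TT'$ runs over the
triangulations of $\Delta$ with vertices among $0,v_1,\ldots,v_n$, and the
$i$-th entry of $\chi_{\TT'}$ is the total normalized volume of the maximal
simplices of $\TT'$ with vertex $v_i$. (In \cite{GKZ} volumes refer to the
sublattice generated by the $v_i$. Using $M$ instead amounts to raising $E$ to
a power, which does not affect the expansions below.) If $\chi$ is a vertex of
this polytope and $ca^\chi$ is the corresponding term of $E$, write
$E=ca^\chi(1-u)$. The \emph{expansion} of $\Res_f(t^p)$ at $\chi$ is the formal
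sum
$$
c^{-1}a^{-\chi}Q_p\,(1+u+u^2+\cdots).
$$
Finally, $\TT$ is called \emph{regular} if its maximal simplices are the
domains of linearity of a convex piecewise linear function on $\Delta$.

\begin{theorem}\label{main}
Suppose that $\TT$ is regular. Then for every $p\in d\Delta\cap M$ the
expansion of $\Res_f(t^p)$ at the vertex $\chi_\TT$ equals $\Psi(t^p)$.
\end{theorem}

\begin{proof}
By \eqref{split}, the Hessian and the products $f_jt^q$ with $0\leq j\leq d$
and $q\in(d-1)\Delta\cap M$ span $L_d$ for generic $a$. Hence they span
$\CC(a)\otimes L_d$ over $\CC(a)$. Clearing denominators, we get
$$
G\,t^p=Q\,H+\sum_{j=0}^df_jg_j
$$
with $G,Q\in\CC[a]$, $G\neq0$ and $g_j\in\CC[a]\otimes L_{d-1}$. Proposition
\ref{ideal} and Theorem \ref{hess} now give
$G\,\Psi(t^p)=Q\Vol(\Delta)=G\Res_f(t^p)$, and so
\begin{equation}\label{cancel}
GE\,\Psi(t^p)=G\,Q_p.
\end{equation}
The expansion of $\Res_f(t^p)$ satisfies the same equation. It remains to place
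both series in a ring where $GE$ can be cancelled.

Take a convex function that exhibits the regularity of $\TT$, subtract its
value at the origin, and extend it homogeneously. We obtain a convex function
$h$ on $M_\RR$ whose domains of linearity are the maximal cones of $\Sigma$.
Give $a^b$ the weight $w(b)=\sum_ib_ih(v_i)$. Let $\OO\supset\CC[a]$ be the
ring of formal sums that have only finitely many terms of weight below any
given bound. It has no zero divisors, because the lowest weight part of a
product is the product of the lowest weight parts of the factors.

Suppose that $a^b$ occurs in $\Psi(t^p)$. Then $\pi(-b)=p$, and
$\int D^{r-b}\neq0$ for some $r\in\ZZ_{\geq0}^n$ by \eqref{psi}. So
$S(-b)\subseteq S(r-b)$ is a cone of $\Sigma$. For a small fixed
$\varepsilon>0$, the conewise linear function $h$ stays convex when one of its
values $h(v_i)$ is changed by $\pm\varepsilon$. Lemma \ref{convex} for these
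$2n$ functions gives
$$
\varepsilon|b_i|\leq w(b)+C\qquad(1\leq i\leq n),
$$
with $C$ independent of $b$. Hence $\Psi(t^p)\in\OO$.

The number $w(\chi_{\TT'})$ is $(d+1)!$ times the Lebesgue integral over
$\Delta$ of the function which is affine on the simplices of $\TT'$ and agrees
with $h$ at their vertices. By convexity this function is at least $h$, and it
equals $h$ only for $\TT'=\TT$. Thus $\chi_\TT$ is the unique point of lowest
weight in the Newton polytope of $E$. It is therefore a vertex, all terms of
$u$ have positive weight, and the expansion of $\Res_f(t^p)$ lies in $\OO$ as
well. By \eqref{cancel}, it equals $\Psi(t^p)$.
\end{proof}

\begin{corollary}\label{cor}
Suppose that $\TT$ is regular and $P$ is a homogeneous polynomial of degree $d$
in $n$ variables. Then the expansion of
$\Res_fP(a_1t^{v_1},\ldots,a_nt^{v_n})$ at $\chi_\TT$ is
$$
\sum_{\pi(b)=0,\ |b|\geq0}a^b\int P(D_1,\ldots,D_n)\,D_0^{|b|}\,D^{-b},
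$$
where, as before, $|b|=b_1+\cdots+b_n$.
\end{corollary}

\begin{proof}
By Theorem \ref{main} and \eqref{shift}, the expansion is
$\langle1,P(D)(1-D_0)^{-1}\rangle$.
\end{proof}

\section{Connection to higher Stanley-Reisner rings}\label{sec.comp}
In \cite{Bo} the coefficients of the series are computed in the \emph{higher
Stanley-Reisner rings} $A_k$, $k\geq0$. We check here that they agree with
ours. Put $\Pi=D_1\cdots D_n$. The ring $A_k$ is the quotient of
$\CC[D_1,\ldots,D_n]$ by the linear forms $\sum_i\lambda(v_i)D_i$ and by those
monomials $\Pi^kD^m$, with all $m_i\geq-k$, for which $S(m)$ is not a cone of
$\Sigma$.

\begin{proposition}\label{unique}
The map $F\mapsto\int\Pi^{-k}F$ is the only linear functional on the degree
$nk+d$ component of $A_k$ which sends $\Pi^kD^{e_\sigma}$ to $1/V(\sigma)$ for
every maximal cone $\sigma$.
\end{proposition}

\begin{proof}
By Proposition \ref{props}(a,b,c), this map is well defined and has the
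required values. We need to see that the elements $\Pi^kD^{e_\sigma}$ span the
component. Take a nonzero monomial $\Pi^kD^m$ in it and a maximal cone
$\sigma\supseteq S(m)$. If some $m_j\geq2$, use the linear relation for
$\lambda=y_{\sigma,j}$ to replace one factor $D_j$ by a combination of the
$D_i$ with $i\notin\sigma$. This lowers $\sum_i\max(m_i-1,0)$ in every
resulting monomial. Repeating the step, we arrive at monomials with all
$m_i\leq1$ and with $S(m)$ a cone. Since $|m|=d$, such an $m$ is $e_{\sigma'}$
for a maximal cone $\sigma'$.
\end{proof}

Borisov's functional $\int_{A_k}$ is normalized in the same way. By definition,
it is $(k+1)^{-nk}$ times the intersection number on a toric variety with ray
generators $v_i\oplus u_{i,j}\in M\oplus\ZZ^{nk}$, $0\leq j\leq k$. Here the
$u_{i,j}$ with $j\geq1$ form a basis of $\ZZ^{nk}$, $\sum_ju_{i,j}=0$, and
$D_i$ is $k+1$ times any of the toric divisors with first index $i$. Thus
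$\Pi^kD^{e_\sigma}$ is $(k+1)^{nk+d}$ times the product of the divisors with
$j\geq1$ or $i\in\sigma$. Their rays span a maximal cone whose determinant is
$\pm(k+1)^dV(\sigma)$, as one sees by adding up the generators with a given
$i\in\sigma$. Hence $\int_{A_k}\Pi^kD^{e_\sigma}=1/V(\sigma)$, and
$\int_{A_k}F=\int\Pi^{-k}F$ by Proposition \ref{unique}.

The series $\int_{\mathcal A}\Psi_{p\oplus d}$ of \cite{Bo} is the sum of the
terms
$$
a_1^{b_1}\cdots a_n^{b_n}\int_{A_k}D_0^{-b_0}\prod_{i=1}^nD_i^{k-b_i}
\qquad(k\gg0)
$$
over all integer vectors $(b_0,\ldots,b_n)$ with $\sum_{i\geq1}b_iv_i=-p$,
$\sum_{i\geq0}b_i=-d$ and $b_0\leq0$. The substitution $m=-(b_1,\ldots,b_n)$
turns it into \eqref{psi}. Therefore Theorem \ref{main} gives
\cite[Theorem 5.2]{Bo}, and the assumption made there that $p$ lies in the
lattice generated by the $v_i$ is not needed. Corollary \ref{cor} is
\cite[Corollary 5.5]{Bo}.

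\begin{remark}\label{JK}
The Jeffrey-Kirwan residue of $F/\Pi$, taken on the space of linear relations
among the $v_i$, also has properties (a), (b) and (c) of Proposition
\ref{props}, see \cite[Section 1]{Ka}. By Proposition \ref{unique} it equals
$\int F$. Szenes and Vergne \cite[Proposition 4.5]{SV} found that on this space
$\Pi^{-1}\sum_JV(J)^2D^{e_J}$ is proportional to the Jacobian of the functions
$\log D^m$, where $m$ runs over a basis of the kernel of $\pi$. They use this
to write the toric residue as an integral. From their point of view,
Proposition \ref{key} says that a certain exact form has zero residue.
\end{remark}

\begin{remark}
Suppose that $m_l=0$ for some $l$ in Proposition \ref{key}. In its proof we may
then modify $\pi$ by sending $e_l$ to zero, so the identity stays true when the
sum is restricted to the sets $J$ that do not contain $l$. This is the
vanishing which Karu \cite{Ka} needs in order to evaluate the Hessian for an
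arbitrary lattice polytope, with $v_l$ the ray that he adds to complete the
fan. We have not considered the weighted Hessians that also appear in his
paper.
\end{remark}

\end{document}
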